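\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\re}{Re}

\title{Recovering a graph from its edge-span Chern algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place the vertices of a graph $G$ in $\PP(\C^n)$ so that adjacent vertices
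occupy distinct points. Each edge then spans a projective line, and the
Chern classes of these lines generate the edge-span Chern algebra
$A_G^{(n)}$. Walters showed that $A_T^{(3)}$ determines a tree $T$. He
asked whether this remains true for every $n\geqslant4$, and which other
graphs can be reconstructed when $n=3$. We answer the first question by
proving that, for every $n\geqslant4$, the graded algebra $A_G^{(n)}$
determines every finite simple graph without isolated vertices. For $n=3$
that statement is false, but we extend reconstruction from trees to all
connected triangle-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the extent to which a graph can be read off from the
multiplication in its \emph{edge-span Chern algebra}, an invariant
introduced by Walters~\cite{Walters}. We prove that as soon as the ambient
projective space has dimension at least three, the algebra forgets nothing
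about the graph except its isolated vertices. In the projective plane we
prove that it distinguishes connected triangle-free graphs from one
another. Both proofs are constructive.

\subsection{Background and motivation}
The configuration space of a graph $G$ in a manifold consists of all ways
of placing the vertices so that adjacent ones do not collide. Eastwood and
Huggett~\cite{EastwoodHuggett} showed that when the manifold is
$\PP(\C^n)$, the Euler characteristic of this space is the number of proper
$n$-colourings of $G$. Baranovsky and Sazdanovi\'c~\cite{BS} related the
homology of such spaces to chromatic graph homology.

Projective space has the additional feature that two distinct points span
a line. Every edge of $G$ therefore gives a map from the configuration
space to the Grassmannian $\Gr(2,n)$. The Chern classes pulled back along
these maps generate a graded subalgebra $A_G^{(n)}$ of the cohomology ring.
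Walters proved that $A_T^{(3)}$ determines $T$ when $T$ is a tree, and he
posed the following problems~\cite[Section~12, Question~(3)]{Walters}.
\begin{itemize}
\item Does $A_T^{(n)}$ determine the tree $T$ for every $n\geqslant4$?
\item Which larger classes of graphs can be reconstructed from $A_G^{(3)}$?
\end{itemize}
One source of difficulty is that for a tree, or any other bipartite graph,
the hyperplane classes of the vertices do not belong to the algebra.

\subsection{Projective spaces of dimension at least three}
Our main result is Theorem~\ref{theorem-main}. It states that for
$n\geqslant4$, and with coefficients in any field of characteristic zero,
two finite simple graphs without isolated vertices are isomorphic if and
only if their edge-span Chern algebras are isomorphic as graded algebras.
This settles the first problem, and it does so with no restriction on
cycles or connectivity.

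The proof looks at nilpotent elements $a$ of degree one. The equation
$a^n=0$ singles out the vertices of the non-bipartite components. After
these have been factored out, the equation $a^{2n-3}=0$ singles out the
edges of the bipartite components. Two such edge classes $s,s'$ have a
vertex in common exactly when $(ss')^{2n-4}=0$.

The general scheme of finding distinguished elements in a ring and then
testing adjacency by multiplying them is also that of Hepworth's recovery
theorem for magnitude cohomology~\cite[Section~3]{Hepworth}, in which the
elements are primitive idempotents. Recognising cohomology classes by their
order of nilpotence is a familiar device in toric topology; see for
example~\cite{CMS}. In one nonvanishing argument we multiply by factors of
the graph polynomial, in the manner of Alon and Tarsi~\cite{AlonTarsi}.

\subsection{The projective plane}
When $n=3$ the two exponents $n$ and $2n-3$ coincide, and the main theorem
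fails: the path with two edges has the same algebra as a pair of disjoint
edges. Nevertheless, Theorem~\ref{theorem-plane} shows that the rational
algebra $A_G^{(3)}$ distinguishes connected triangle-free graphs. In the
bipartite case we use products of three edge classes. In the non-bipartite
case we use the positive definiteness of the relation attached to an edge.
This answers the second problem for a class much larger than trees. We do
not decide whether $A_G^{(3)}$ also distinguishes connected graphs that
contain triangles.

\subsection{Organisation of the paper}
Section~\ref{section-algebra} fixes our conventions and derives the
properties of the algebra that we need, without using any result
of~\cite{Walters}. Section~\ref{section-main} treats $n\geqslant4$, and
section~\ref{section-plane} treats $n=3$.

\section{The edge-span Chern algebra}\label{section-algebra}

Here we define the algebra and place it inside a larger algebra with a
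simple presentation. We claim no novelty for this section.

All graphs are finite and simple. We fix an integer $n\geqslant3$ and a
field $\F$ of characteristic zero. Cohomology has coefficients in $\F$, and
we halve degrees, so that a first Chern class has degree one. Isomorphisms
of algebras are understood to preserve the grading.

\begin{definition}[The edge-span Chern algebra]
For a graph $G$ with vertex set $V$, let
\[
 \Conf_G^{(n)}=\{(\ell_v)_{v\in V}\in\PP(\C^n)^V\mid
 \ell_u\neq\ell_v\text{ for every edge }uv\}.
\]
Let $h_v$ be the hyperplane class pulled back from the factor indexed by
$v$. An edge $e=uv$ defines a map $\Conf_G^{(n)}\to\Gr(2,n)$ with value
$\ell_u\oplus\ell_v$. Under this map the Chern classes of the dual
tautological bundle pull back to
\[
 s_e=h_u+h_v,\qquad p_e=h_uh_v.
\]
The \emph{edge-span Chern algebra} $A_G=A_G^{(n)}$ is the subalgebra of
$H^\ast(\Conf_G^{(n)})$ generated by all the $s_e$ and $p_e$. We write
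$R_G$ for the subalgebra generated by all the $h_v$, so that
$A_G\subseteq R_G$. Their parts of degree one are denoted by $A_G^1$ and
$R_G^1$.
\end{definition}

\begin{proposition}\label{proposition-presentation}
Put $\Delta_{uv}=\sum_{i=0}^{n-1}h_u^ih_v^{n-1-i}$. Then
\[
 R_G=\F[h_v\mid v\in V]\big/
 \bigl(h_v^n\text{ for }v\in V,\ \Delta_{uv}\text{ for edges }uv\bigr).
\]
\end{proposition}

\begin{proof}
Let $X=\PP(\C^n)^V$, so that $H^\ast(X)=\F[h_v]/(h_v^n)$ and $R_G$ is the
image of $H^\ast(X)$. The space $\Conf_G^{(n)}$ is the complement in $X$ of
the diagonals $D_{uv}=\{\ell_u=\ell_v\}$ indexed by the edges.

We use the following theorem of Deligne~\cite[Corollaire~8.2.8]{Deligne}.
If finitely many smooth closed subvarieties are removed from a smooth
complex projective variety, then the kernel of restriction in rational
cohomology is the sum of the images of their Gysin maps. In our case
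$H^\ast(X)\to H^\ast(D_{uv})$ is surjective. By the projection formula, the
image of the Gysin map is therefore the ideal generated by the class of
$D_{uv}$, and that class is $\Delta_{uv}$.
\end{proof}

In particular the $h_v$ form a basis of $R_G^1$. The \emph{support} of
$a=\sum a_vh_v$ is the set of vertices with $a_v\neq0$. The presentation
also shows that
\[
 R_{G\sqcup H}=R_G\otimes R_H,\qquad A_{G\sqcup H}=A_G\otimes A_H,
\]
and that a graph homomorphism $f\colon G\to H$, meaning a map of vertices
that sends edges to edges, induces an algebra map $R_G\to R_H$ with
$h_v\mapsto h_{f(v)}$. We will often show that an element is nonzero by
mapping $G$ to a small graph. In such small graphs we use the same letter
for a vertex and for its hyperplane class.

\begin{lemma}\label{lemma-leaf}
If $v$ is a leaf of $G$, then $R_G$ is a free $R_{G-v}$-module with basis
$1,h_v,\ldots,h_v^{n-2}$. Consequently, if $T$ is a tree with $k$ edges,
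then $R_T$ vanishes in degrees above $n-1+k(n-2)$.
\end{lemma}

\begin{proof}
Let $u$ be the neighbour of $v$. The identity
\begin{equation}\label{equation-difference}
 (h_u-h_v)\Delta_{uv}=h_u^n-h_v^n
\end{equation}
makes the relation $h_v^n=0$ redundant. Thus
$R_G=R_{G-v}[h_v]/(\Delta_{uv})$, and $\Delta_{uv}$ is monic of degree
$n-1$ in $h_v$. The second claim follows by induction on $k$.
\end{proof}

\begin{example}[A single edge]\label{example-edge}
Let $G=K_2$ have vertices $x,z$, and put $s=x+z$. The top degree of
$R_{K_2}$ is $2n-3$, where it has basis $x^{n-1}z^{n-2}$. Multiplying
$\Delta_{xz}$ by $x^{n-2}$ gives $x^{n-2}z^{n-1}=-x^{n-1}z^{n-2}$. The
binomial theorem now yields
\[
 s^{2n-3}=0,\qquad
 xs^{2n-4}=\left[\binom{2n-4}{n-2}-\binom{2n-4}{n-3}\right]
 x^{n-1}z^{n-2}\neq0.
\]
It follows that $s_e^{2n-3}=0$ for every edge $e$ of every graph.
\end{example}

If $G$ is bipartite with colour classes $L$ and $M$, we call $\sum a_vh_v$
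\emph{balanced} when $\sum_{v\in L}a_v=\sum_{v\in M}a_v$. Each $s_e$ is
balanced, and hence so is each element of $A_G^1$.

\begin{lemma}\label{lemma-degree-one}
Let $G$ be connected. If $G$ is not bipartite, then $A_G=R_G$. If $G$ is
bipartite, then $A_G^1$ is the space of balanced elements. In the latter
case $A_G^1$ has dimension $|V|-1$ and contains none of the $h_v$.
\end{lemma}

\begin{proof}
If $G$ is not bipartite, then each vertex $v$ lies on a closed walk of odd
length. The alternating sum of the $s_e$ along this walk, starting at $v$,
is $2h_v$. If $G$ is bipartite, then the edges of a spanning tree give
$|V|-1$ linearly independent balanced elements.
\end{proof}

We will also need the easy triangle-free case of Whitney's theorem on line
graphs~\cite{Whitney}.

\begin{lemma}\label{lemma-whitney}
A triangle-free graph without isolated vertices is determined, among such
graphs, by its set of edges and the relation of sharing a vertex.
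\end{lemma}

\begin{proof}
In a triangle-free graph, edges that meet pairwise have a common vertex.
The vertices of degree at least two therefore correspond to the maximal
sets of two or more pairwise meeting edges. Every other end of an edge is a
leaf.
\end{proof}

\section{Recovery for $n\geqslant4$}\label{section-main}

This section contains our main result.

\begin{theorem}\label{theorem-main}
Let $n\geqslant4$, and let $G$ and $H$ be graphs without isolated vertices.
Then $A_G^{(n)}\cong A_H^{(n)}$ as graded $\F$-algebras if and only if
$G\cong H$.
\end{theorem}

Adding an isolated vertex does not change the algebra, so the hypothesis on
$G$ and $H$ is necessary. Specialising to trees answers Walters' question.

\begin{corollary}
For every $n\geqslant4$, a tree $T$ is determined up to isomorphism by
$A_T^{(n)}$.
\end{corollary}

The restriction on $n$ in Theorem~\ref{theorem-main} is also necessary.

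\begin{example}\label{example-failure}
Let $n=3$. The relation $\Delta_e=0$ says that $p_e=s_e^2$, so $A_G$ is
generated by the $s_e$. For two disjoint edges we obtain
$\F[s,s']/(s^3,s'^3)$. For the path with edges $xz$ and $zy$ we obtain a
quotient of this algebra in which $s^2s'^2=xyz^2$, and this element is
nonzero by Lemma~\ref{lemma-leaf}. Every nonzero ideal of
$\F[s,s']/(s^3,s'^3)$ contains $s^2s'^2$, so the two graphs have isomorphic
algebras.
\end{example}

The proof of Theorem~\ref{theorem-main} rests on three propositions. The
first finds the vertices inside $R_G$.

\begin{proposition}\label{proposition-vertices}
Let $n\geqslant4$ and let $G$ be any graph. An element $a\in R_G^1$
satisfies $a^n=0$ if and only if it is a multiple of some $h_v$. Distinct
vertices $u,v$ are adjacent if and only if the elements $h_u^ih_v^{n-1-i}$,
for $0\leqslant i\leqslant n-1$, are linearly dependent.
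\end{proposition}

\begin{proof}
The relations of degree $n-1$ are the linear combinations of the
$\Delta_e$. Each $\Delta_e$ contains a monomial that involves both ends of
$e$ and occurs in no other $\Delta_f$. This proves the second statement.

For the first, suppose that $a=\sum a_vh_v$ satisfies $a^n=0$. Adding edges
only adds relations, so we may assume that $G$ is complete. In the ring
$\F[h_v]/(h_v^n)$ we have
\[
 h_u\Delta_{uv}=h_v\Delta_{uv}=\sum_{i=1}^{n-1}h_u^ih_v^{n-i}.
\]
In that ring there is therefore an equation
\begin{equation}\label{equation-power}
 a^n=\sum_{\{u,v\}}\ \sum_{z\neq u,v}\lambda_{z,uv}\,h_z\Delta_{uv}
 +\sum_{\{u,v\}}\mu_{uv}\sum_{i=1}^{n-1}h_u^ih_v^{n-i}
\end{equation}
with coefficients in $\F$. No monomial on the right involves four
variables. Since $n\geqslant4$, the support of $a$ has at most three
elements.

For distinct $u,v,z$, comparing coefficients of $h_u^{n-2}h_vh_z$ gives
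\begin{equation}\label{equation-triple}
 \lambda_{z,uv}+\lambda_{v,uz}=n(n-1)\,a_u^{n-2}a_va_z.
\end{equation}
The three equations of this form on a given triple of vertices determine
the three corresponding $\lambda$'s. In particular these vanish unless the
triple is the support of $a$.

Suppose that the support is $\{u,v\}$. Then every $\lambda$ vanishes, so
$\binom ni a_u^ia_v^{n-i}=\mu_{uv}$ for $i=1,2,3$. This forces
$\binom n2^2=\binom n1\binom n3$, that is, $3(n-1)=2(n-2)$, which is false.

Suppose next that the support is $\{1,2,3\}$. Abbreviate $\lambda_{1,23}$
to $\lambda_1$, and similarly for the other two. On the right
of~\eqref{equation-power}, the coefficient of $h_1h_2^{n-1}$ is
$\lambda_1+\mu_{12}$ and that of $h_1^2h_2^{n-2}$ is $\mu_{12}$. Hence
\begin{equation}\label{equation-pair}
 \lambda_1=n\,a_1a_2^{n-1}-\binom n2a_1^2a_2^{n-2},
\end{equation}
and the same holds after any permutation of the indices. There are three
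cases.
\begin{itemize}
\item
If $n\geqslant6$, then $h_1^2h_2^2h_3^{n-4}$ occurs on the left
of~\eqref{equation-power} but not on the right.
\item
If $n=5$, then $10a_1^2a_2^3=\mu_{12}=10a_1^3a_2^2$, so that $a_1=a_2$. In
the same way $a_2=a_3$, and we may rescale to make all three equal to $1$.
Now~\eqref{equation-pair} gives $\lambda_i=-5$ for each $i$,
while~\eqref{equation-triple} gives $\lambda_2+\lambda_3=20$.
\item
If $n=4$, then solving~\eqref{equation-triple} gives
$\lambda_1=6a_1a_2a_3(a_2+a_3-a_1)$. Substitute this
into~\eqref{equation-pair} and divide by $2a_1a_2$ to obtain
\[
 2a_2^2-3a_1a_2=3a_3(a_2+a_3-a_1).
\]
Adding the same equation with $2$ and $3$ exchanged, we find that
$a_2^2+6a_2a_3+a_3^2=0$. By symmetry, each of $a_1/a_2$, $a_2/a_3$ and
$a_3/a_1$ is a root of $t^2+6t+1$. The field that these ratios generate
embeds in $\R$, where both roots are negative. But the product of the three
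ratios is $1$.
\end{itemize}
Each case is contradictory, so the support has at most one element. The
converse holds because $h_v^n=0$.
\end{proof}

The second proposition finds the edges of a bipartite graph. It includes
the case $n=3$, which we will use in the next section.

\begin{proposition}\label{proposition-edges}
Let $n\geqslant3$ and let $G$ be bipartite. A nonzero element $a\in A_G^1$
satisfies $a^{2n-3}=0$ if and only if it is a multiple of $s_e$ for some
edge $e$.
\end{proposition}

\begin{proof}
One direction is Example~\ref{example-edge}. For the other, fix colour
classes $L$ and $M$, and let $a=\sum a_vh_v\in A_G^1$ be nonzero and not a
multiple of any $s_e$. We will show that $a^{2n-3}\neq0$. Recall that $a$
is balanced, and write $\sigma=\sum_{v\in L}a_v=\sum_{v\in M}a_v$.

Assume first that one class, say $L$, contains $k\geqslant2$ vertices of
the support. One of these vertices $u$ has $a_u\neq\sigma$, for otherwise
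we would have $\sigma\neq0$ and $\sigma=k\sigma$. Let $P$ be the path with
edges $xz$ and $zy$. Map $G$ to $P$ by sending $u$ to $x$, the rest of $L$
to $y$, and all of $M$ to $z$. The image of $a$ is
\[
 b=\alpha x+\beta y+\sigma z,\qquad
 \alpha=a_u\neq0,\quad\beta=\sigma-a_u\neq0.
\]
By Lemma~\ref{lemma-leaf}, the algebra $R_P$ is free over $\F[z]/(z^n)$ on
the monomials $x^iy^j$ with $i,j\leqslant n-2$.

If $\sigma\neq0$, we work modulo $z^2$. There $x^{n-1}=-x^{n-2}z$ and
$y^{n-1}=-y^{n-2}z$, so the only monomials of degree $2n-3$ that survive
are $x^{n-1}y^{n-2}$, $x^{n-2}y^{n-1}$ and $x^{n-2}y^{n-2}z$. Collecting
their coefficients gives
\begin{align*}
 b^{2n-3}
 &\equiv\binom{2n-3}{n-1}(\alpha\beta)^{n-2}
 \bigl(-\alpha-\beta+(n-1)\sigma\bigr)\,x^{n-2}y^{n-2}z\\
 &=\binom{2n-3}{n-1}(\alpha\beta)^{n-2}(n-2)\sigma\,x^{n-2}y^{n-2}z,
\end{align*}
which is nonzero. If $\sigma=0$, then $b=\alpha(x-y)$, and $b^{2n-2}$ is a
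nonzero multiple of $x^{n-1}y^{n-1}$. When this monomial is written in our
basis, the coefficient of $x^{n-2}y^{n-2}$ is $z^2$, which is nonzero. In
both cases $a^{2n-3}\neq0$.

It remains to treat the case in which each class contains at most one
vertex of the support. Since $a$ is balanced, it is then a nonzero multiple
of $h_u+h_v$ with $u\in L$ and $v\in M$. By assumption $uv$ is not an edge.
So there is a homomorphism to the path with edges $xz$, $zw$, $wy$, given
by
\begin{equation}\label{equation-fold}
 u\mapsto x,\qquad M\setminus\{v\}\mapsto z,\qquad
 L\setminus\{u\}\mapsto w,\qquad v\mapsto y.
\end{equation}
It sends $a^{2n-2}$ to a nonzero multiple of $x^{n-1}y^{n-1}$. The algebra
$R$ of this path is free over that of its middle edge on the monomials
$x^iy^j$ with $i,j\leqslant n-2$. In this basis the coefficient of
$x^{n-2}y^{n-2}$ in $x^{n-1}y^{n-1}$ is $zw$, which is nonzero by
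Lemma~\ref{lemma-leaf}. Thus $a^{2n-2}\neq0$.
\end{proof}

The third proposition detects when two edges meet.

\begin{proposition}\label{proposition-incidence}
Let $n\geqslant4$, and let $e,f$ be distinct edges of a bipartite graph
$G$. Then $(s_es_f)^{2n-4}=0$ if and only if $e$ and $f$ share a vertex.
\end{proposition}

\begin{proof}
If the edges share a vertex, then they form a path $P$, and the product is
the image of an element of $R_P$ of degree $4n-8$. By
Lemma~\ref{lemma-leaf}, $R_P$ vanishes above degree $3n-5$, and
$4n-8>3n-5$.

Now suppose that $e=xz$ and $f=x'z'$ are disjoint, with $x,x'\in L$ and
$z,z'\in M$. Send the other vertices of $L$ to $x$ and the other vertices
of $M$ to $z$. This maps $G$ to the complete bipartite graph $K_{2,2}$ on
the four named vertices, so it suffices to work in
\[
 R_{K_{2,2}}=B/(\Delta_{xz'},\Delta_{x'z}).
\]
Here $B=R_{K_2}\otimes R_{K_2}$ is the algebra of the two disjoint edges.
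Consider the following elements of $B$:
\[
 \omega=(x+z)^{2n-4}(x'+z')^{2n-4},\qquad\eta=(x-z')(x'-z).
\]
By~\eqref{equation-difference}, $\eta$ annihilates both $\Delta_{xz'}$ and
$\Delta_{x'z}$. So $\omega$ is nonzero in $R_{K_{2,2}}$ provided that
$\eta\omega\neq0$ in $B$. Example~\ref{example-edge} shows that
\[
 z\omega=-x\omega,\qquad z'\omega=-x'\omega,\qquad
 x^2\omega=x'^2\omega=0,\qquad xx'\omega\neq0.
\]
Therefore $\eta\omega=(x+x')^2\omega=2xx'\omega\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Isomorphic graphs have isomorphic algebras. For the converse we construct
$G$ from the graded algebra $A_G$. Write $G=G_1\sqcup G_2$, where $G_1$ is
the union of the non-bipartite components and $G_2$ is bipartite. By
Lemma~\ref{lemma-degree-one} we have $A_G=R_{G_1}\otimes A_{G_2}$, and
$h_v$ belongs to $A_G$ exactly when $v$ is a vertex of $G_1$.

By Proposition~\ref{proposition-vertices}, the lines in $A_G^1$ on which
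the $n$-th power vanishes are the lines $\F h_v$ for $v$ in $G_1$. The
adjacency test in that proposition is unaffected by rescaling $h_u$ and
$h_v$. This recovers $G_1$.

The quotient of $A_G$ by the ideal generated by these lines is $A_{G_2}$.
By Proposition~\ref{proposition-edges}, the lines in $A_{G_2}^1$ on which
the $(2n-3)$-th power vanishes correspond bijectively to the edges of
$G_2$. Proposition~\ref{proposition-incidence} tells us which of these
edges meet, again by a test that is unaffected by rescaling.
Lemma~\ref{lemma-whitney} now recovers $G_2$.
\end{proof}

\begin{remark}[The whole cohomology ring]
The diagonals have complex codimension $n-1\geqslant2$, so removing them
does not change the second cohomology group. Thus $R_G$ is the subalgebra
of $H^\ast(\Conf_G^{(n)})$ generated by that group. For $n\geqslant4$,
Proposition~\ref{proposition-vertices} therefore shows that the rational
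cohomology ring of $\Conf_G^{(n)}$ determines $G$, including its isolated
vertices. By Theorem~\ref{theorem-main}, the number of isolated vertices is
the only information about $G$ that is lost in passing to $A_G^{(n)}$.
\end{remark}

\section{Recovery for $n=3$}\label{section-plane}

For the rest of the paper we take $n=3$. Example~\ref{example-failure}
shows that Proposition~\ref{proposition-incidence} no longer holds, and
that disconnected graphs cause trouble. We prove the following.

\begin{theorem}\label{theorem-plane}
Let $G$ and $H$ be connected graphs with $A_G^{(3)}\cong A_H^{(3)}$ as
graded $\F$-algebras. Then $G\cong H$ in each of these cases.
\begin{enumerate}
\item $G$ and $H$ are bipartite.
\item $G$ and $H$ are triangle-free and $\F$ is a subfield of $\R$, for
example $\F=\Q$.
\end{enumerate}
\end{theorem}

We begin with bipartite graphs. A \emph{$3$-path} is a set of three edges
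$\{xz,zw,wy\}$ with $x,z,w,y$ distinct, and its \emph{middle edge} is $zw$.
In a bipartite graph, such a path is \emph{induced} if $xy$ is not an edge.

\begin{proposition}\label{proposition-triples}
Let $e,f,g$ be distinct edges of a bipartite graph $G$, and put
$\tau=s_e^2s_fs_g^2$.
\begin{enumerate}
\item If $\{e,f,g\}$ is not a $3$-path, then $\tau\neq0$.
\item If $\{e,f,g\}$ is a $3$-path with middle edge $f$, then $\tau=0$.
\item If $\{e,f,g\}$ is a $3$-path whose middle edge is not $f$, then
$\tau\neq0$ if and only if the path is induced.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $s_{uv}^2=h_uh_v$ and $s_{uv}^3=0$. Fix colour classes $L$ and
$M$.

If two of the edges share a vertex in $L$ and two share a vertex in $M$,
then the three edges form a $3$-path. So in case~(1) we may assume that
their ends in $L$ are distinct. Map $G$ to the star with centre $z$ and
leaves $x_1,x_2,x_3$, by sending $M$ to $z$, these three ends to the three
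leaves, and the rest of $L$ to $x_1$. The image of $\tau$ is
\[
 x_1z\cdot(x_2+z)\cdot x_3z=x_1x_2x_3z^2,
\]
which is nonzero by Lemma~\ref{lemma-leaf}.

Now let the edges be $xz$, $zw$ and $wy$. In case~(2) we have
\[
 \tau=xz\cdot(z+w)\cdot wy=xy\,(z+w)^3=0.
\]
In case~(3) we may assume that $f=xz$. By Example~\ref{example-edge}, the
element $zw^2$ spans the top degree of the algebra $R$ of the edge $zw$, so
it is annihilated by $z$ and by $w$. Hence
\[
 \tau=(x+z)\cdot zw\cdot wy=xy\cdot zw^2.
\]
By Lemma~\ref{lemma-leaf} this is nonzero in the algebra of the path
itself. If the path is induced, then~\eqref{equation-fold} retracts $G$
onto it, and so $\tau\neq0$ in $R_G$. If the path is not induced, then
$\Delta_{xy}=0$. Since $x^2=-xz-z^2$ and $y^2=-wy-w^2$, we obtain
$0=zw^2\Delta_{xy}=zw^2\cdot xy=\tau$.
\end{proof}

\begin{lemma}\label{lemma-paths}
A connected bipartite graph $G$ is determined, among such graphs, by the
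following data: its number of vertices, its set of edges, its set of
$3$-paths, and its set of induced $3$-paths together with their middle
edges.
\end{lemma}

\begin{proof}
If there is no induced $3$-path, then $G$ has diameter at most two. It is
then complete bipartite, and so is determined by its numbers of vertices
and edges. We assume from now on that there is an induced $3$-path, so that
$G$ is not complete bipartite.

Call two vertices \emph{twins} if they have the same neighbours. Call a
pair of edges $\{uv,vw\}$ a \emph{corner} with \emph{centre} $v$ if $u$ and
$w$ are not twins. Let $C$ be the set of centres of corners. The vertices
$u$ and $w$ fail to be twins exactly when some vertex is adjacent to just
one of them. Thus the corners are the pairs that consist of the middle edge
and one other edge of an induced $3$-path, and they are determined by the
data.

Distinct corners $\{e,f\}$ and $\{f,g\}$ have the same centre if and only
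if $\{e,f,g\}$ is not a $3$-path. Consider the equivalence relation on
corners generated by such pairs. The corners with a given centre $v$ are
the edges of a complete multipartite graph, with at least two parts, on the
set of edges at $v$. That graph is connected. Hence the equivalence classes
correspond to the elements of $C$, and the union of the class of $v$ is the
set of all edges at $v$. So the data determine $C$, the ends in $C$ of
every edge, the induced subgraph $G[C]$, and the number $k(v)$ of
neighbours outside $C$ of each $v\in C$.

Suppose that $u\notin C$. Its neighbours are all twins, and any twin of a
neighbour is a neighbour, so they form a whole twin class. This class lies
in $C$. Indeed, if $uv$ were an edge with neither end in $C$, then the
neighbours of $u$ and of $v$ would make up a complete bipartite component
of $G$. It follows that $G$ is obtained from $G[C]$ as follows: for each
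twin class of vertices $v\in C$ with $k(v)>0$, add $k(v)$ new vertices,
each joined to the whole class.

It remains to decide when distinct $v,v'\in C$ with $k(v),k(v')>0$ are
twins. This happens exactly when they have a common neighbour outside $C$.
Twins are not adjacent, so we may assume that $v$ and $v'$ are not
adjacent. The neighbours of $v$ outside $C$ are all twins of one another,
and $v\in C$, so there is an edge $g=vw$ with $w\in C$. Take edges $e=vu$
and $e'=v'u'$ with $u,u'\notin C$. Since $v'\neq w$, the set $\{g,e,e'\}$
is a $3$-path if and only if $u=u'$. The data therefore show whether $v$
and $v'$ have a common neighbour outside $C$.
\end{proof}

For non-bipartite graphs we use positivity. Assume that $\F\subseteq\R$.
Call a two-dimensional subspace of $R_G^1$ a \emph{definite plane} if it
has a basis $a,b$ such that $q(a,b)=0$ in $R_G$ for some positive definite
binary quadratic form $q$ over $\F$.

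\begin{proposition}\label{proposition-definite}
Let $G$ be triangle-free. The definite planes in $R_G^1$ are exactly the
planes $\F h_u+\F h_v$ for which $uv$ is an edge.
\end{proposition}

\begin{proof}
The relation $h_u^2+h_uh_v+h_v^2=0$ shows that these planes are definite.

For the converse we may extend scalars to $\R$. A definite plane then has a
basis $a,b$ with $a^2+b^2=0$. Write $a+ib=\sum c_vh_v$ with $c_v\in\C$. As
polynomials, $a^2+b^2=\sum\lambda_{uv}\Delta_{uv}$, where $\lambda_{uv}=0$
unless $uv$ is an edge. Comparing coefficients gives
\[
 2\re(c_u\overline{c_v})=\lambda_{uv}\quad(u\neq v),\qquad
 |c_v|^2=\sum_{u\neq v}\lambda_{uv}.
\]
With $\sigma=\sum c_v$, these equations imply that
$3|c_v|^2=2\re(\sigma\overline{c_v})$ for all $v$. In particular
$\sigma\neq0$. Multiplying $a+ib$ by a nonzero complex number changes
neither the plane nor the relation $a^2+b^2=0$, so we may assume that
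$\sigma=3$. Then every $c_v$ lies on the circle $|c-1|=1$.

Let $S$ be the set of vertices with $c_v\neq0$. For $v\in S$ we have
$\re c_v>0$. If distinct $u,w\in S$ are not adjacent, then $c_u$ and $c_w$
are perpendicular. Since the circle passes through the origin, they are
diametrically opposite on it, and so
\begin{equation}\label{equation-antipodal}
 c_u+c_w=2.
\end{equation}

Suppose that $|S|\geqslant3$. As $G$ is triangle-free, $S$ contains a
non-adjacent pair $u,w$, and the remaining $c_v$ sum to $1$. The point $1$
is not on the circle, so $S$ has at least two further elements $z,z'$. They
satisfy $\re(c_z+c_{z'})\leqslant1$, and hence they are adjacent
by~\eqref{equation-antipodal}. Since $u,z,z'$ is not a triangle, we may
assume that $u$ is not adjacent to $z$. Then $c_z=2-c_u=c_w$, so $c_z$ is
not perpendicular to $c_w$, and $z$ is adjacent to $w$. Since $w,z,z'$ is
not a triangle, $w$ is not adjacent to $z'$. But now
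$c_z+c_{z'}=c_w+c_{z'}=2$, a contradiction.

Thus $|S|\leqslant2$, and the independence of $a$ and $b$ forces
$S=\{u,v\}$ with $u\neq v$. The plane is spanned by $h_u$ and $h_v$. As
$c_u+c_v=3$, equation~\eqref{equation-antipodal} shows that $uv$ is an
edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-plane}]
Let $G$ be connected and bipartite. By Lemma~\ref{lemma-degree-one}, it has
$\dim A_G^1+1$ vertices. By Proposition~\ref{proposition-edges}, its edges
correspond to the lines in $A_G^1$ on which the cube vanishes. Given three
edges, form the three products of Proposition~\ref{proposition-triples},
one for each choice of the unsquared factor. The edges form a $3$-path if
and only if at least one product vanishes. They form an induced $3$-path if
and only if exactly one vanishes, and the unsquared factor in that product
is then the middle edge. Hence $A_G$ determines all the data in
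Lemma~\ref{lemma-paths}, which proves~(1).

Now let $G$ be connected and triangle-free, with $\F\subseteq\R$. By
Lemma~\ref{lemma-degree-one} and Proposition~\ref{proposition-definite},
the space $A_G^1$ contains a definite plane if and only if $G$ is not
bipartite. So in case~(2) the graphs $G$ and $H$ are either both bipartite,
and then~(1) applies, or both non-bipartite. In the latter case the
definite planes in $A_G^1$ correspond bijectively to the edges. Two of them
intersect nontrivially exactly when the edges share a vertex, and
Lemma~\ref{lemma-whitney} gives $G\cong H$.
\end{proof}

\end{document}
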